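\documentclass[9pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ps}{\mathbb{P}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Common points of two nondegenerate varieties]
{The number of common points of two nondegenerate projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be integral nondegenerate subvarieties of $\Ps^n$, of dimensions $1\leq l\leq m$ with $l+m<n$, meeting in a finite set. B\'ezout's theorem gives $\#(X\cap Y)\leq \deg X\deg Y$. We study the factor by which this bound can be improved for large degrees, a problem solved by Diaz and Giuffrida for two curves in $\Ps^3$. We prove that no improvement is possible when $l\geq 2$, and that when $X$ is a curve the best factor is $\frac{n}{m+1}$, up to an additive constant depending only on $m$. More precisely, if $n+1>16m^3(m+1)$, then a curve $X$ meets $Y$ in at most $(1+\sqrt\lambda)^2\deg X$ points, where $\lambda=\deg Y/\left(\frac{n+1}{m+1}-16m^3\right)$. The singularities of $X$ and $Y$ are arbitrary.
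\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be integral nondegenerate subvarieties of the complex projective space $\Ps^n$, of dimensions $l$ and $m$, with $1\leq l\leq m$ and $l+m<n$. Assume that $X\cap Y$ is finite. The intersection is expected to be empty, and B\'ezout's theorem gives only the inequality $\#(X\cap Y)\leq \deg X\deg Y$, in which $n$ does not appear. Define
$$
\beta(l,m,n)=\limsup\frac{\#(X\cap Y)}{\deg X\deg Y}\leq 1,
$$
where the limit is taken over all such pairs, as both degrees tend to infinity.

\smallskip
{\bf Problem.} {\it How does $\beta(l,m,n)$ depend on $l$, $m$ and $n$?}

\medskip
Diaz \cite{Diaz} drew attention to intersections in which the codimensions add up to more than $n$, and treated the first nontrivial case. He and Giuffrida \cite{Giu} proved the sharp bound $(d_1-1)(d_2-1)+1$ for two curves of degrees $d_1,d_2$ in $\Ps^3$, so that $\beta(1,1,3)=1$. They also obtained first results for two curves in $\Ps^n$. Hartshorne and Mir\'o-Roig \cite{HM} studied arithmetically Cohen--Macaulay space curves. For two curves in $\Ps^4$, a sharp bound is conjectured, and proved in many cases, in \cite{CF}, by estimating the genus of the union.

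\smallskip
We solve the problem exactly for $l\geq 2$, and asymptotically in $n$ for $l=1$ and every $m$.

\begin{theorem}\label{main}
(1) If $l\geq 2$, then $\beta(l,m,n)=1$.

\smallskip
(2) If $n\geq 2m+1$, then
$$
\frac{n+1}{m+1}-16m^3\;\leq\;\frac{1}{\beta(1,m,n)}\;\leq\;\left\lfloor\frac{n}{m+1}\right\rfloor.
$$
In particular, $\beta(1,m,n)\sim \frac{m+1}{n}$ for fixed $m$ and $n\to\infty$.
\end{theorem}

Theorem \ref{main} is obtained by letting the degrees tend to infinity in the next two statements. The first is an upper bound valid in all degrees. The second provides the examples.

\begin{theorem}\label{bound}
Let $Y\subset\Ps^n$ be an integral nondegenerate variety of dimension $m\geq 1$ and degree $d$. Let $C\subset\Ps^n$ be an integral nondegenerate curve of degree $e$, not contained in $Y$. Assume that $n+1>16m^3(m+1)$, and set
\begin{equation}\label{lambda}
\lambda=\frac{d}{\frac{n+1}{m+1}-16m^3}.
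\end{equation}
Then
$$
\#(C\cap Y)\leq (1+\sqrt\lambda)^2\,e.
$$
\end{theorem}

\begin{theorem}\label{examples}
(1) Let $2\leq l\leq m$ and $l+m<n$. For all $a,b\geq 1$ there are integral nondegenerate varieties $X,Y\subset\Ps^n$, of dimensions $l$ and $m$, such that
$$
a\leq \deg X\leq a+n,\qquad b\leq \deg Y\leq b+n,\qquad \#(X\cap Y)=ab.
$$

(2) Let $m\geq1$ and $n\geq 2m+1$. For all $a>m$ and $b\geq 1$ there are an integral nondegenerate curve $C\subset \Ps^n$ and a smooth integral nondegenerate variety $Y\subset\Ps^n$ of dimension $m$ such that
$$
\deg C=a\left\lfloor\frac{n}{m+1}\right\rfloor+m,\qquad \deg Y=b+n-m,\qquad \#(C\cap Y)=ab+\deg C.
$$
\end{theorem}

\begin{remark}
$(i)$ Points are counted without multiplicity. Nothing is assumed on the singularities, on linear normality, or on the ratio of the two degrees.

\smallskip
$(ii)$ We know of no bound in the literature, valid for arbitrary pairs of degrees, in which the coefficient of $de$ tends to zero as $n$ grows. For $m=1$, Castelnuovo's bound for the genus of $C\cup Y$ has leading term $(d+e)^2/(2n-2)$. This is of the right size when $d$ and $e$ are close, but not otherwise.

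\smallskip
$(iii)$ We do not determine the exact value of $\beta(1,m,n)$. We expect the right-hand inequality in Theorem \ref{main}, (2), to be an equality, but we have not been able to remove the term $16m^3$. In particular, Theorem \ref{bound} says nothing about small values of $n$.
\end{remark}

\medskip
The proof of Theorem \ref{bound} runs as follows. As in \cite{GLP}, we consider the restriction to $C$ of the twisted tangent bundle of $\Ps^n$. Its subbundles are families of linear spaces through the moving point of $C$. We cut $Y$ with a flag of such families, in the manner of the St\"uckrad--Vogel algorithm \cite{Vogel}. The flag comes from a Harder--Narasimhan filtration, as in Xiao's method \cite{Xiao}. It then remains to estimate the intersection of $Y$ with a moving linear space.

For this we use a weight which is a special case of the Chow weight \cite{Mum}, \cite{EF}. A general inequality for this weight (Corollary \ref{crude}) is sufficient for linear spaces of large dimension, but for lines it loses a factor $2$. The main step is Proposition \ref{moving}, which removes this loss for linear spaces of small dimension. It uses the irreducibility of both $C$ and $Y$, through a symmetry argument related to the uniform position principle \cite{Harris}.

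\section{Notations and preliminary results}

$(i)$ A {\it variety} is an integral closed subscheme. {\it Components} are irreducible components, with the reduced structure. The empty set is a linear subspace of $\Ps^n$, of dimension $-1$ and codimension $n+1$. We use B\'ezout's inequality \cite[Example 8.4.2]{Fulton} in the following form. If $V\subseteq\Ps^n$ is a variety and $\Lambda$ is a linear subspace, then
\begin{equation}\label{bezout}
\sum_W\deg W\leq \deg V,
\end{equation}
where $W$ runs through the components of $V\cap\Lambda$.

In Sections 2, 3 and 4, the variety $Y$ is as in Theorem \ref{bound}. We set
$$
\nu=\frac{n+1}{m+1},\qquad q=\nu-1,
$$
so that $d/\nu\leq d/q\leq\lambda$.

\medskip
$(ii)$ {\it Weights}. Let $P\subseteq\Ps^n$ be a linear subspace and $V\subseteq \Ps^n$ a variety of dimension $r$. If $V\subseteq P$, set $\omega_P(V)=0$. Otherwise, let $V'\subset \Ps^n\times\Ps^{\codim P-1}$ be the closure of the graph of the projection of $V$ from $P$. Let $H$ and $A$ be the pull-backs to $V'$ of the hyperplane classes of the two factors, and set
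$$
\omega_P(V)=\sum_{i=0}^{r}H^{r-i}\cdot A^i.
$$
The classes $H$ and $A$ are globally generated, and $H-A$ is effective. Hence, for $V\not\subseteq P$,
\begin{equation}\label{size}
\deg V\leq\omega_P(V)\leq (r+1)\deg V.
\end{equation}

\begin{lemma}\label{cut}
Let $P\subseteq\Lambda$ be linear subspaces, and let $V$ be a variety. Then
$$
\sum_W\omega_P(W)\leq \omega_P(V)-\omega_\Lambda(V),
$$
where $W$ runs through the components of $V\cap\Lambda$. In particular, if $V\not\subseteq\Lambda$, the sum is at most $\omega_P(V)-\deg V$.
\end{lemma}

\begin{proof}
There is nothing to prove if $V\subseteq\Lambda$, so assume $V\not\subseteq\Lambda$. Put $r=\dim V$.

Suppose first that $\Lambda$ is a hyperplane, so that $\omega_\Lambda(V)=\deg V$. Since it contains $P$, it defines an effective divisor of class $A$ on $V'$. This divisor contains the graph of every component $W\not\subseteq P$ of $V\cap\Lambda$. As $H$ and $A$ are nef, we obtain
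\begin{equation}\label{onecut}
\sum_W\omega_P(W)\leq \sum_{i=0}^{r-1}H^{r-1-i}\cdot A^{i+1}=\omega_P(V)-\deg V.
\end{equation}

In general, let $M_1,\dots,M_{r+1}$ be general hyperplanes containing $\Lambda$. Set $R_0=V$, and let $R_i$ be the closure of $(R_{i-1}\cap M_i)\setminus\Lambda$. Then $R_{r+1}=\emptyset$. By Bertini's theorem, applied on the graph of the projection from $\Lambda$, the degree of $R_i$ is the $i$-th term in the definition of $\omega_\Lambda(V)$. Thus
$$
\sum_{i=0}^r\deg R_i=\omega_\Lambda(V).
$$Let $N_i$ be the union of the components of $R_{i-1}\cap M_i$ contained in $\Lambda$. Extending $\omega_P$ additively over components, we get from (\ref{onecut})
$$
\omega_P(N_i)\leq \omega_P(R_{i-1})-\omega_P(R_i)-\deg R_{i-1}.
$$
Now $V\cap\Lambda=\bigcup N_i$, so every component of $V\cap \Lambda$ is a component of some $N_i$. It suffices to add these inequalities.
\end{proof}

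$(iii)$ {\it The subspace $P$}. Among all proper linear subspaces of $\Ps^n$, the empty one included, choose $P$ for which the ratio
$$
\rho=\frac{\omega_P(Y)}{\codim P}
$$
is minimal. {\it From now on $P$ is fixed, and we write $\omega$ for $\omega_P$.} Comparison with the empty subspace gives $\rho\leq d/\nu$. Since $Y$ is nondegenerate, $\omega(Y)\geq d$. Therefore
\begin{equation}\label{choice}
\omega(Y)\leq \frac d\nu\codim P,\qquad \codim P\geq \nu.
\end{equation}

\begin{corollary}\label{crude}
Let $\Lambda\supset P$ be a linear subspace of dimension $\dim P+j+1$, with $j\geq 0$. Then the components $W$ of $Y\cap\Lambda$ satisfy
$$
\sum_W\omega(W)\leq \frac d\nu\,(j+1).
$$
\end{corollary}

\begin{proof}
We have $\omega_\Lambda(Y)\geq \rho\codim\Lambda$, also when $\Lambda=\Ps^n$. By Lemma \ref{cut}, the sum is at most $\rho(\codim P-\codim\Lambda)=\rho(j+1)$.
\end{proof}

For a linear space which moves, we can essentially replace $j+1$ with $j$. The next statement is proved in Section 3.

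\begin{proposition}\label{moving}
Let $j\geq 1$ be an integer with $16m^3(j+1)<\nu$. Let $\{\Lambda_t\}_{t\in B}$ be an algebraic family of linear subspaces containing $P$, of dimension $\dim P+j+1$, parametrized by an integral curve $B$. Assume that their union spans $\Ps^n$. Then there is a proper linear subspace $E\supseteq P$ such that, for very general $t$,
$$
\sum_W\min\{\omega(W),\,j\deg W\}\leq \frac dq\,j,
$$
where $W$ runs through the components of $Y\cap\Lambda_t$ not contained in $E$.
\end{proposition}

$(iv)$ {\it Flags on coverings}. By the {\it slopes} of a vector bundle on a smooth projective curve we mean those of its Harder--Narasimhan filtration. We recall that the pull-back of a semistable bundle by a finite morphism is semistable, and that a $\mathbb Q$-twisted bundle is ample when all its slopes are positive \cite[Section 6.4]{Laz}. The following consequence is well known. We include a proof because we need to control the ramification.

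\begin{lemma}\label{flags}
Let $G$ be a semistable bundle of slope $\mu$ on a smooth projective curve $B$. Let $S\subset B$ be a finite set, and $\epsilon>0$. Then there are a smooth projective curve $B'$, a finite morphism $\pi:B'\to B$ which is \'etale over $S$, and a complete flag of subbundles of $\pi^*G$ whose successive quotients have degree at most $(\mu+\epsilon)\deg\pi$.
\end{lemma}

\begin{proof}
On a covering, we divide all degrees and slopes by the degree of the covering. We prove by induction on the rank $r$ that there is a constant $c_r$ with this property: if all the slopes of $G$ lie in $(\mu-\eta,\mu+\eta)$, then the conclusion holds with $\epsilon=c_r\eta$. We may take $c_1=1$.

Let $r\geq2$. On the bundle $\Ps(G)$ of lines of $G$, let $\xi$ be the class of $\mathcal O(1)$ and $f$ the class of a fibre. Choose a rational number $c<\mu+\eta$ greater than all the slopes of $G$. Then $\xi+cf$ is ample. The intersection of $r-1$ general members of a very ample multiple of it is a smooth irreducible curve, finite over $B$ and \'etale over $S$.

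On this curve, the tautological line subbundle has degree $\deg G-(r-1)c$. This number is less than $\mu+\eta$, by the hypothesis on the slopes. The quotient bundle has degree $(r-1)c$, and its slopes are greater than $\mu-\eta$. Hence they are less than
$$
(r-1)(\mu+\eta)-(r-2)(\mu-\eta)<\mu+2r\eta.
$$
The induction hypothesis applies to the quotient, and gives the claim with $c_r=2rc_{r-1}$.
\end{proof}

$(v)$ {\it Cutting $Y$ with a moving flag}. Let $\gamma:B\to\Ps^n$ be a morphism from a smooth projective curve, with $\gamma(B)\not\subseteq Y$. Set
$$
T=\mathcal O_B^{\oplus (n+1)}/\gamma^*\mathcal O_{\Ps^n}(-1).
$$
Let $0=F_0\subset F_1\subset\dots\subset F_n=T$ be a complete flag of subbundles. Taking inverse images in $\mathcal O_B^{\oplus(n+1)}$, we obtain for every $t\in B$ a flag of linear subspaces
$$
\{\gamma(t)\}=\Lambda_0(t)\subset\Lambda_1(t)\subset\dots\subset\Lambda_n(t)=\Ps^n.
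$$

\begin{lemma}\label{count}
Let $E\subset\Ps^n$ be a closed subset. For general $t\in B$, let $w_i$ be the sum of the degrees of those components of $Y\cap\Lambda_i(t)$ which lie neither in $E$ nor in $\Lambda_{i-1}(t)$. Then
$$
\#\gamma^{-1}(Y\setminus E)\leq\sum_{i=1}^n w_i\deg(F_i/F_{i-1}).
$$
\end{lemma}

\begin{proof}
On $B\times Y$, let $H$ be the pull-back of the hyperplane class, and $f$ the class of a fibre over $B$. For a subvariety $V$, put $h(V)=H^{\dim V}\cdot V\geq 0$. Let
$$
\mathcal Y_i=\{(t,y)\in B\times Y\,:\,y\in\Lambda_i(t)\},
$$
and let $h_i$ be the sum of $h(V)$ over the components $V$ of $\mathcal Y_i$ not contained in $B\times E$. We have $h_n=0$, because $H^{m+1}=0$ on $B\times Y$. The set $\mathcal Y_0$ is finite, so $h_0=\#\gamma^{-1}(Y\setminus E)$.

Let $V$ be a component of $\mathcal Y_i$ of dimension $r\geq 1$, not contained in $\mathcal Y_{i-1}$. Then $V\cap\mathcal Y_{i-1}$ is the zero set of a nonzero section of $(F_i/F_{i-1})\boxtimes\mathcal O_Y(1)$ on $V$. So the sum of $h$ over its components is at most
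$$
h(V)+(f\cdot H^{r-1}\cdot V)\deg (F_i/F_{i-1}).
$$
Here $f\cdot H^{r-1}\cdot V$ is the degree of the general fibre of $V\to B$, which is reduced. The sum of these degrees, over the $V$ as above not contained in $B\times E$, is $w_i$.

Every component of $\mathcal Y_{i-1}$ is either a component of $\mathcal Y_i$ or a component of some $V\cap\mathcal Y_{i-1}$. It follows that
$$
h_{i-1}\leq h_i+w_i\deg(F_i/F_{i-1}),
$$
and we conclude by summing over $i$.
\end{proof}

\section{The proof of Proposition \ref{moving}}

For a variety $V\not\subseteq P$, set
$$
\omega^+(V)=\omega(V)+\deg V.
$$
If $\mathcal S$ is a finite set of such varieties, we write $\deg\mathcal S$, $\omega(\mathcal S)$ and $\omega^+(\mathcal S)$ for the sums over its members.

Let $\Lambda\supseteq P$ be a linear subspace, and let $\mathcal S$ be a set of components of $V\cap\Lambda$, none of them contained in $P$. By (\ref{bezout}) and Lemma \ref{cut} we have
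\begin{equation}\label{rules}
\deg\mathcal S\leq\deg V,\qquad \omega^+(\mathcal S)\leq\omega^+(V),\qquad\text{and}\qquad \omega^+(\mathcal S)\leq \omega(V)\ \text{ if } V\not\subseteq\Lambda.
\end{equation}

\begin{proof}[Proof of Proposition \ref{moving}]
Fix a countable algebraically closed subfield $\Bbbk\subset\mathbb C$ over which $Y$, $P$, $B$ and the family are defined. We say that $t_1,\dots,t_k\in B$ are {\it independent} if $(t_1,\dots,t_k)$ is a generic point of $B^k$ over $\Bbbk$.

Every permutation of independent points is induced by an automorphism of $\mathbb C$ over $\Bbbk$. If the permutation fixes $t_i$, we can choose the automorphism to be the identity on the algebraic closure of $\Bbbk(t_i)$. It then fixes every component of $Y\cap\Lambda_{t_i}$. These automorphisms preserve inclusions, dimensions, degrees and $\omega$. This is what we mean below by {\it symmetry}.

\medskip$\bullet$
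{\it Step 1. The subspace $E$.}

\smallskip
Let $K$ be the largest integer such that, for independent $t_1,\dots,t_K$, the spaces $\Lambda_{t_i}$ do not span $\Ps^n$. It exists because the family spans $\Ps^n$. By maximality, $(K+1)(j+1)\geq\codim P$. So (\ref{choice}) and the hypothesis on $j$ give
\begin{equation}\label{K}
K\geq 16m^3,\qquad \omega(Y)\leq \frac{d}{q+1}(K+1)(j+1).
\end{equation}
Fix independent $t_1,\dots,t_K$. For $1\leq k\leq K$ set
$$
P_k=\langle\Lambda_{t_1},\dots,\Lambda_{t_k}\rangle,\qquad Z_k=Y\cap P_k.
$$
Since $Y$ is integral and nondegenerate, $\dim Z_k\leq m-1$.

Consider the components $\mathcal W$ of $\{(t,y)\in B\times Y:y\in\Lambda_t\}$ which dominate $B$, and their images in $Y$. Let $E$ be the span of $P$ and of those images which are contained in $P_K$. Then $E$ is defined over $\Bbbk$, and it is proper because $E\subseteq P_K$. Let $\mathcal R_i$ be the set of components of $Y\cap\Lambda_{t_i}$ not contained in $E$. We claim that
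\begin{equation}\label{private}
W\in\mathcal R_i\quad\implies\quad W\not\subseteq M_i:=\langle\Lambda_{t_h}\,:\,1\leq h\leq K,\ h\neq i\rangle.
\end{equation}

Indeed, $W$ is a component of the fibre over $t_i$ of some $\mathcal W$, and $\dim W=\dim\mathcal W-1$. The point $t_i$ is generic over a field of definition of $M_i$. If $W\subseteq M_i$, then the generic fibre of $\mathcal W\cap(B\times M_i)$ over $B$ has dimension $\dim\mathcal W-1$. Hence $\mathcal W\subseteq B\times M_i$. So the image of $\mathcal W$ lies in $P_K$, and therefore in $E$. This contradicts $W\in\mathcal R_i$, and proves (\ref{private}).

Our aim is to bound
$$
S=\sum_{W\in\mathcal R_1}c(W),\qquad\text{where } c(W)=\min\{\omega(W),\,j\deg W\}.
$$

\medskip$\bullet$
{\it Step 2. The components of $Z_K$.}

\smallskip
Let $\mathcal A_i\subseteq\mathcal R_i$ consist of the members which are components of $Z_K$, and let $\mathcal B_i=\mathcal R_i\setminus\mathcal A_i$. By (\ref{private}), the sets $\mathcal A_i$ are pairwise disjoint. By symmetry, $\deg\mathcal A_i$ and $\omega(\mathcal A_i)$ do not depend on $i$.

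Let $\mathcal C$ be the set of components of $Z_K$ which are not contained in $P$ and belong to no $\mathcal A_i$. Since $Y\not\subseteq P_K$, from (\ref{bezout}) and Lemma \ref{cut} we get
\begin{equation}\label{top}
K\deg\mathcal A_1+\deg\mathcal C\leq d,\qquad K\omega(\mathcal A_1)+\omega(\mathcal C)\leq\omega(Y)-d.
\end{equation}

A member of $\mathcal B_i$ is contained in no member of any $\mathcal A_h$. For $h\neq i$ this follows from (\ref{private}). For $h=i$ it holds because the two are distinct components of $Y\cap\Lambda_{t_i}$. Therefore
\begin{equation}\label{inC}
\text{every component of $Z_K$ containing a member of $\mathcal B_i$ belongs to $\mathcal C$.}
\end{equation}

\medskip$\bullet$
{\it Step 3. The components of $Z_k$.}

\smallskip
For $W\in\mathcal B_1$, let $r_k(W)$ be the largest dimension of a component of $Z_k$ containing $W$. Then
\begin{equation}\label{chain}
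0\leq r_1(W)\leq r_2(W)\leq\dots\leq r_K(W)\leq m-1.
\end{equation}
Fix $k$ with $2\leq k\leq K$, and set
$$
\mathcal B(k)=\{W\in\mathcal B_1\,:\,r_k(W)=r_{k-1}(W)\}.
$$
We will prove that
\begin{equation}\label{key}
k\deg\mathcal B(k)\leq\deg\mathcal C,\qquad k\,\omega^+(\mathcal B(k))\leq\omega(\mathcal C).
\end{equation}

For a component $V$ of $Z_k$, define
$$
J(V)=\bigl\{i\leq k\,:\,V\not\subseteq\langle\Lambda_{t_h}:h\leq k,\ h\neq i\rangle\bigr\}.
$$
If $i\leq k$ and $V$ contains a member of $\mathcal B_i$, then $i\in J(V)$ by (\ref{private}). Let $\mathcal B_i^s$ be the set of those $W\in\mathcal B_i$ for which the least value of $\#J(V)$, over the components $V\supseteq W$ of $Z_k$, is $s$. By symmetry:

\smallskip
(a) the numbers $\deg\mathcal B_i^s$ and $\omega^+(\mathcal B_i^s)$ do not depend on $i\leq k$;

\smallskip
(b) if $W\in\mathcal B_i^s$, and $J\subseteq\{1,\dots,k\}$ is any subset with $s$ elements containing $i$, then $W$ lies on a component $V$ of $Z_k$ with $J(V)=J$.

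\smallskip
Let $W\in\mathcal B(k)$. A component $V$ of $Z_{k-1}$ containing $W$, of dimension $r_{k-1}(W)$, is also a component of $Z_k$. For this component, $1\in J(V)$ and $k\notin J(V)$. Hence
\begin{equation}\label{types}
\mathcal B(k)\subseteq\mathcal B_1^1\cup\dots\cup\mathcal B_1^{k-1}.
\end{equation}

Now let $J\subset\{1,\dots,k\}$ have $s$ elements, with $1\leq s\leq k-1$, and let $i=\min J$. Denote by $\mathcal D_J$ the set of components $V$ of $Z_k$ with $J(V)=J$ which contain a member of $\mathcal B_i^s$. The sets $\mathcal D_J$ are pairwise disjoint. Let $\mathcal D$ be their union, and for $V\in\mathcal D$ put
$$
\sigma(V)=
\begin{cases}
\omega(V)&\text{if } V\in\mathcal C,\\
\omega^+(V)&\text{if } V\notin\mathcal C.
\end{cases}
$$

We first compare $\mathcal D$ with $\mathcal C$. By (\ref{inC}), each $V\in\mathcal D$ is a component of $V^\sharp\cap P_k$ for some $V^\sharp\in\mathcal C$. If $V^\sharp\subseteq P_k$, the only such $V$ is $V^\sharp$ itself. Otherwise the last inequality of (\ref{rules}) applies to $V^\sharp$. Therefore
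\begin{equation}\label{DC}
\deg\mathcal D\leq\deg\mathcal C,\qquad\sum_{V\in\mathcal D}\sigma(V)\leq\omega(\mathcal C).
\end{equation}

Next we compare $\mathcal D_J$ with $\mathcal B_i^s$. Let $V\in\mathcal D_J$, and let $\mathcal S$ be the set of members of $\mathcal B_i^s$ contained in $V$. They are components of $V\cap\Lambda_{t_i}$. If $V\in\mathcal C$, then $V\not\subseteq\Lambda_{t_i}$, since otherwise a member of $\mathcal B_i$ would be equal to $V$, which is a component of $Z_K$. So in all cases (\ref{rules}) gives $\deg\mathcal S\leq\deg V$ and $\omega^+(\mathcal S)\leq\sigma(V)$. By (b), every member of $\mathcal B_i^s$ lies on some $V\in\mathcal D_J$. Using (a), we obtain
$$
\deg\mathcal B_1^s\leq\deg\mathcal D_J,\qquad\omega^+(\mathcal B_1^s)\leq\sum_{V\in\mathcal D_J}\sigma(V).
$$
For each $s$ with $1\leq s\leq k-1$ there are $\binom ks\geq k$ subsets $J$. We sum over all $J$ and use (\ref{types}) and (\ref{DC}). This proves (\ref{key}).

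\medskip$\bullet$
{\it Step 4. Averaging over $k$.}

\smallskip
Put $N=(m-1)(4m+2)+1$. Since $(m-1)(4m+2)^2<16m^3\leq K$, we have
$$
\frac{m-1}{N}\leq\frac1{4m+2},\qquad\frac{N-1}{K}\leq\frac1{4m+2},\qquad K-N+1\geq2.
$$
Consider the $N$ integers $k$ with $K-N+1\leq k\leq K$. By (\ref{chain}), a given $W\in\mathcal B_1$ belongs to $\mathcal B(k)$ for at least $N-m+1$ of them. So, when we average (\ref{key}) over these $k$, the coefficient of $W$ is at least
$$
\frac{(N-m+1)(K-N+1)}{N}\geq K\left(1-\frac{m-1}{N}-\frac{N-1}{K}\right)\geq\frac{2m}{2m+1}K.
$$
Combining this with (\ref{top}), we get
\begin{equation}\label{Dineq}
K\left(\deg\mathcal A_1+\frac{2m}{2m+1}\deg\mathcal B_1\right)\leq d
\end{equation}
and
\begin{equation}\label{Wineq}
K\left(\omega(\mathcal A_1)+\frac{2m}{2m+1}\,\omega^+(\mathcal B_1)\right)\leq\omega(Y)-d.
\end{equation}
Moreover, every $W\in\mathcal R_1$ has dimension at most $m-1$. So $\omega(W)\leq m\deg W$ by (\ref{size}), and
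\begin{equation}\label{gain}
\omega^+(W)\geq\frac{m+1}{m}\,c(W).
\end{equation}

\medskip$\bullet$
{\it Step 5. Conclusion.}

\smallskip
First suppose $K\leq q$. From (\ref{Wineq}), (\ref{gain}) and (\ref{K}) we have
$$
KS\leq\omega(Y)-d\leq d\left(\frac{(K+1)(j+1)}{q+1}-1\right)=d\left(\frac{Kj}{q}-\frac{(q-j)(q-K)}{q(q+1)}\right).
$$
Since $j\leq q$, it follows that $S\leq dj/q$.

Now suppose $K>q$. We multiply (\ref{Dineq}) by $j$ and add (\ref{Wineq}). On the left-hand side, each $W\in\mathcal A_1$ contributes at least $2Kc(W)$. By (\ref{gain}), each $W\in\mathcal B_1$ contributes at least
$$
\frac{2m}{2m+1}\left(1+\frac{m+1}{m}\right)Kc(W)=2Kc(W).
$$
Hence, by (\ref{K}) and the inequality $j+1\leq 2j$,
$$
2KS\leq jd+\omega(Y)-d\leq d\left(2j+\frac{(K-q)(j+1)}{q+1}\right)\leq d\left(2j+\frac{2j(K-q)}{q}\right)=\frac{2Kdj}{q}.
$$
Again $S\leq dj/q$.

\smallskip
This proves the required inequality for $t=t_1$, and so for every $t$ which is generic over $\Bbbk$.
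\end{proof}

\section{The proof of Theorem \ref{bound}}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $\gamma_0:B_0\to C\subset\Ps^n$ be the normalization, and let
$$
T_0=\mathcal O_{B_0}^{\oplus(n+1)}/\gamma_0^*\mathcal O_{\Ps^n}(-1).
$$
This is a globally generated bundle of rank $n$ and degree $e$.

\medskip$\bullet$
{\it Step 1. The filtration.}

\smallskip
Set $v=\dim P+1$, and choose a basis $u_1,\dots,u_v$ of the vector subspace of $\mathbb C^{n+1}$ corresponding to $P$. As $C\not\subseteq P$, the induced sections of $T_0$ are independent at a general point. For $0\leq i\leq v$, let $F_i\subset T_0$ be the saturation of the subsheaf generated by $u_1,\dots,u_i$. Each line bundle $F_i/F_{i-1}$ has a nonzero section, so its degree is nonnegative. Put $e_0=\deg F_v$.

Let $x_1\geq\dots\geq x_{n-v}$ be the slopes of $T_0/F_v$, each repeated according to the rank of the corresponding semistable factor. Put $x_{n-v+1}=0$. Since $T_0/F_v$ is globally generated,
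$$
x_{n-v}\geq0,\qquad x_1+\dots+x_{n-v}=e-e_0.
$$
Let $\mathcal J$ be the set of ranks of the nonzero terms of the Harder--Narasimhan filtration of $T_0/F_v$. Then $x_j=x_{j+1}$ for $j\notin\mathcal J$.

For $j\in\mathcal J$, let $F_{v+j}\subseteq T_0$ be the inverse image of the term of rank $j$. As in Section 2, $(v)$, it defines a family $\Lambda_{v+j}(t)$ of linear subspaces of dimension $\dim P+j+1$. These contain $P$ and $\gamma_0(t)$. In particular, their union spans $\Ps^n$.

\medskip$\bullet$
{\it Step 2. The exceptional set.}

\smallskip
For each $j\in\mathcal J$ with $j<\sqrt\lambda$ and $16m^3(j+1)<\nu$, let $E_j$ be the proper linear subspace which Proposition \ref{moving} attaches to the family $\Lambda_{v+j}(t)$. Let $E$ be the union of $P$ and of these $E_j$. It is a union of at most $1+\sqrt\lambda$ proper linear subspaces. Since $C$ is nondegenerate,
\begin{equation}\label{onE}
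\#(C\cap E)\leq(1+\sqrt\lambda)\,e.
\end{equation}

We claim that, for every $j\in\mathcal J$ and very general $t$,
\begin{equation}\label{level}
\sum_W\min\{\omega(W),\,j\deg W\}\leq(\lambda+\sqrt\lambda)\,j,
\end{equation}
where $W$ runs through the components of $Y\cap\Lambda_{v+j}(t)$ not contained in $E$. There are three cases.

\smallskip
(a) If $16m^3(j+1)\geq\nu$, then $\frac{j}{j+1}\geq1-\frac{16m^3}{\nu}$. By Corollary \ref{crude} and (\ref{lambda}), the sum is at most $\frac d\nu(j+1)\leq\lambda j$.

\smallskip
(b) If $j\geq\sqrt\lambda$, then by Corollary \ref{crude} the sum is at most $\lambda(j+1)\leq(\lambda+\sqrt\lambda)j$.

\smallskip
(c) In the remaining case $E\supseteq E_j$, and by Proposition \ref{moving} the sum is at most $\frac dq j\leq\lambda j$.

\medskip$\bullet$
{\it Step 3. The complete flag.}

\smallskip
Fix $\epsilon>0$. We apply Lemma \ref{flags} successively to the semistable factors of $T_0/F_v$. We get a covering $\pi:B\to B_0$ of some degree $D$, \'etale over the finite set $\gamma_0^{-1}(Y)$, on which the filtration of Step 1 can be refined to a complete flag of $T=\pi^*T_0$. We denote this flag again by $F_0\subset\dots\subset F_n$. It satisfies
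$$
\deg(F_{v+i}/F_{v+i-1})\leq D(x_i+\epsilon),\qquad 1\leq i\leq n-v.
$$
Let $w_1,\dots,w_n$ be the numbers of Lemma \ref{count}, for $\gamma=\gamma_0\circ\pi$ and the set $E$. By (\ref{bezout}), each of them is at most $d$. To estimate them better, fix a very general $t\in B$ and write $\Lambda_i=\Lambda_i(t)$.

Let $i\leq v$. A component of $Y\cap\Lambda_i$ not contained in $E$ is a component of $W\cap\Lambda_i$, for some component $W\not\subseteq P$ of $Y\cap\Lambda_v$. By (\ref{bezout}), (\ref{size}), and Corollary \ref{crude} with $j=0$, we have
\begin{equation}\label{low}
w_i\leq\frac d\nu\leq\lambda\qquad(1\leq i\leq v).
\end{equation}

Let $j\in\mathcal J$, and let $W$ be a component of $Y\cap\Lambda_{v+j}$ not contained in $E$. For $v<i\leq v+j$, let $w_i(W)$ be the sum of the degrees of the components of $W\cap\Lambda_i$ not contained in $\Lambda_{i-1}$. Then $w_i\leq\sum_Ww_i(W)$, and $w_i(W)\leq\deg W$ by (\ref{bezout}).

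For $v\leq i\leq v+j$, let $\Omega_i$ be the sum of $\omega$ over the components of $W\cap\Lambda_i$. For $i>v$ the space $\Lambda_{i-1}$ contains $P$, so Lemma \ref{cut} gives
$$
\Omega_{i-1}\leq\Omega_i-w_i(W).
$$
Since $\Omega_{v+j}=\omega(W)$ and $\Omega_v\geq0$, we conclude that
$$
\sum_{i=v+1}^{v+j}w_i(W)\leq\min\{\omega(W),\,j\deg W\}.
$$
By (\ref{level}), it follows that
\begin{equation}\label{high}
w_{v+1}+\dots+w_{v+j}\leq(\lambda+\sqrt\lambda)\,j\qquad(j\in\mathcal J).
\end{equation}

\medskip$\bullet$
{\it Step 4. Conclusion.}

\smallskip
Summing by parts and using (\ref{high}), we get
\begin{align*}
\sum_{i=1}^{n-v}x_iw_{v+i}&=\sum_{j\in\mathcal J}(x_j-x_{j+1})(w_{v+1}+\dots+w_{v+j})\\
&\leq(\lambda+\sqrt\lambda)\sum_{j\in\mathcal J}(x_j-x_{j+1})\,j=(\lambda+\sqrt\lambda)(e-e_0).
\end{align*}
Every point of $C\cap Y$ has at least $D$ inverse images in $B$. Therefore Lemma \ref{count} and (\ref{low}) give
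$$
\#\bigl((C\cap Y)\setminus E\bigr)\leq\lambda e_0+(\lambda+\sqrt\lambda)(e-e_0)+nd\epsilon\leq(\lambda+\sqrt\lambda)\,e+nd\epsilon.
$$
The set $E$ does not depend on $\epsilon$. We let $\epsilon$ tend to $0$ and add (\ref{onE}), obtaining
$$
\#(C\cap Y)\leq(\lambda+2\sqrt\lambda+1)\,e.
$$
\end{proof}

\section{The proof of Theorem \ref{examples}}

\begin{proof}[Proof of Theorem \ref{examples}]
(1) Fix a linear subspace $\Pi\subset\Ps^n$ of dimension $l+m-2\leq n-3$. In $\Pi$ choose two disjoint linear subspaces $\Pi_0$ and $\Pi_1$, of dimensions $l-3$ and $m$. Since $m\geq2$, there is a morphism $\gamma_1:\Ps^1\to\Pi_1$ which is birational onto a curve of degree $a$. Let $\gamma_2:\Ps^1\to\Ps^n$ parametrize a rational normal curve disjoint from $\Pi$. Define
$$
X=\bigcup_{u\in\Ps^1}\langle\Pi_0,\gamma_1(u),\gamma_2(u)\rangle.
$$
This is an integral nondegenerate variety of dimension $l$. It is the image of the projective bundle of quotients of $\mathcal O^{\oplus(l-2)}\oplus\mathcal O(a)\oplus\mathcal O(n)$ under a subsystem of the tautological linear system. Hence $\deg X\leq a+n$.

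The set $X\cap\Pi$ is the cone over $\gamma_1(\Ps^1)$ with vertex $\Pi_0$. It has dimension $l-1$ and degree $a$. So $\deg X\geq a$ by (\ref{bezout}).

Exchanging the roles of $l$ and $m$, we construct in the same way a variety $Y$ of dimension $m$, with $b\leq\deg Y\leq b+n$, such that $Y\cap\Pi$ has dimension $m-1$ and degree $b$.

The group of projectivities preserving $\Pi$ acts transitively on $\Pi$ and on $\Ps^n\setminus\Pi$. Replace $Y$ with a general translate, and apply Kleiman's transversality theorem \cite{Kl} on each of the two orbits. Since $l+m<n$, the varieties $X$ and $Y$ do not meet outside $\Pi$. The reduced varieties $X\cap\Pi$ and $Y\cap\Pi$ have complementary dimensions in $\Pi$, and they meet transversally in $ab$ points.

\medskip
(2) Write $n+1=\sum_{i=0}^m(a_i+1)$, with $a_0\leq\dots\leq a_m\leq a_0+1$. Then $a_0\geq1$ and $a_m=\lfloor n/(m+1)\rfloor$. Let $S\subset\Ps^n$ be the closure of the set of points with homogeneous coordinates
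$$
z_is^k,\qquad 0\leq i\leq m,\quad 0\leq k\leq a_i.
$$
It is a smooth rational normal scroll of dimension $m+1$ and degree $n-m$. Let $H$ be its hyperplane class, and $F$ the class of a fibre of the map $s:S\to\Ps^1$.

Let $C\subset S$ be the curve given by $z_i=u^i$ and $s=u^a$. Its coordinates are the monomials $u^{i+ak}$. Since $a>m$, the exponents are pairwise distinct, so $C$ is nondegenerate. They include $0$ and $1$, so the parametrization is birational. The largest exponent is $aa_m+m$. Thus
$$
\deg C=aa_m+m,\qquad F\cdot C=a.
$$

Let $Y$ be a general member of the very ample system $|H+bF|$. It is smooth and irreducible, of dimension $m$ and degree $n-m+b$. It is nondegenerate, because $H-Y\sim-bF$ is not effective. By Bertini's theorem, it meets $C$ in
$$
(H+bF)\cdot C=\deg C+ab
$$
distinct points.
\end{proof}

\end{document}
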